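\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ock}{\omega_1^{ck}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Alive}{\mathsf{Alive}}
\newcommand{\Dead}{\mathsf{Dead}}
\newcommand{\res}{{\upharpoonright}}

\title{Scott Rank and Universality for Structural Highness Notions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a structure universal if every degree that computes isomorphisms between its computable copies is high for isomorphism. We prove that a computable structure has Scott rank $\ock+1$ if and only if it is uniformly universal relative to every sufficiently strong oracle that is low for $\ock$.

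Without oracles, highness cannot tell the two noncomputable Scott ranks apart: there is a computable tree of Scott rank $\ock$ that is both universal and uniformly universal. This answers two questions of Franklin, Rossegger, and Turetsky. We also show that $\Sigma^1_1$-completeness of the isomorphism problem is neither necessary nor sufficient for the uniform universality of a class, which answers a question and refutes a conjecture of Calvert, Franklin, and Turetsky.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we must certify a locksmith and have time to test only one model of lock. A candidate who can open a padlock may be helpless before a safe. There may, however, be a model so demanding that anyone who can open it can open anything. We would like to know which models those are.

A degree is \emph{high for isomorphism} if it computes an isomorphism between any two isomorphic computable structures. Calvert, Franklin, and Turetsky introduced this notion in \cite{CFT2023} and showed that it can be tested on a single structure, such as the Harrison order or the rank-saturated tree of infinite rank. In \cite{CFT2025} they asked which classes of structures give an adequate test. They proposed, in one conjecture and one question, that these are the classes with a $\Sigma^1_1$-complete isomorphism problem.

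Scott rank offers another candidate. Franklin, Rossegger, and Turetsky \cite{FRT} determined the degrees that are high for the structures of each computable Scott rank, and all of these ranks can be handled by hyperarithmetical degrees. Two ranks remain, $\ock$ and $\ock+1$, and both of the test structures above have the larger one. They asked whether some degree is high for Scott rank $\ock$ but not for Scott rank $\ock+1$ \cite[Question 1]{FRT}. They also asked whether computing paths through the ill-founded computable trees of Scott rank at most $\ock$ is the same as being high for isomorphism \cite[Question 2]{FRT}.

We settle all four problems. Our main theorem then identifies the structures that give an adequate test in a robust way: they are exactly those of Scott rank $\ock+1$. For computable ranks, Ash \cite{Ash} and Csima and Harrison-Trainor \cite{CHT} showed how Scott rank governs the difficulty of isomorphisms once enough information about the structure is available. Our theorem is a counterpart for the noncomputable ranks. Here the oracle that supplies the information must leave $\ock$ fixed.

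\subsection{Background and definitions}

We refer to \cite{AK} for computable structure theory and to \cite{Sacks} for hyperarithmetic theory. Languages are computable and relational, apart from finitely many constants, and classes are closed under isomorphism.

\begin{dfn}[\cite{CFT2023,CFT2025}]
A degree is \emph{high for isomorphism for $K$} if it computes an isomorphism between any two isomorphic computable members of $K$. It is \emph{uniformly} so if it does this uniformly in their indices. The uniform procedure is \emph{reticent} if it gives no output on nonisomorphic pairs. It is \emph{loquacious} if it always gives a total function, and gives mutually inverse maps for the two orderings of an isomorphic pair.
\end{dfn}

We omit $K$ when it is the class of all structures. A degree is \emph{(uniformly) high for paths} if it (uniformly) computes a path through every ill-founded computable subtree of $\omega^{<\omega}$. This is equivalent to being (uniformly) high for isomorphism \cite{CFT2023}.

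\begin{dfn}
A class $K$ is \emph{(uniformly) universal} if every degree that is (uniformly) high for isomorphism for $K$ is (uniformly) high for isomorphism. A structure is (uniformly) universal if the class of its copies is. To relativize these notions to $Y$, we use $Y$-computable structures and degrees above that of $Y$.
\end{dfn}

We say that $K$ has a \emph{$\Sigma^1_1$-complete isomorphism problem} if, for each $\Sigma^1_1$ set $S$, there is a uniformly computable sequence of pairs from $K$ whose $n$th pair is isomorphic exactly when $n\in S$. We collect the facts about failure modes that we will need.

\begin{lem}[{\cite[Theorem 2.3 and Lemmas 3.13 and 3.14]{CFT2025}}]\label{lem:modes}
A degree that is uniformly high for isomorphism for $K$ and enumerates $\sO$ is loquaciously high for isomorphism for $K$. If $K$ has a $\Sigma^1_1$-complete isomorphism problem, then every degree loquaciously high for isomorphism for $K$ enumerates $\sO$, and every degree reticently high for isomorphism for $K$ is reticently high for isomorphism.
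\end{lem}

We use the symmetric back-and-forth relations. Thus $(\sA,\bar x)\equiv_0(\sB,\bar y)$ if the tuples have the same atomic type. For $\alpha>0$, we have $(\sA,\bar x)\equiv_\alpha(\sB,\bar y)$ if, for each $\beta<\alpha$, every finite extension of either tuple is $\equiv_\beta$ to an extension of the other. The next fact is standard; see \cite{Nadel} or \cite[Proposition 4.2]{CFT2025}.

\begin{lem}\label{lem:nadel}
If $\sA$ and $\sB$ are computable and $(\sA,\bar x)\equiv_\alpha(\sB,\bar y)$ for all $\alpha<\ock$, then $(\sA,\bar x)\cong(\sB,\bar y)$.
\end{lem}

A computable structure has Scott rank at most $\ock$ if the automorphism orbit of each tuple is its $\equiv_\alpha$-class for some $\alpha<\ock$. Otherwise it has Scott rank $\ock+1$. The rank is computable if a single $\alpha$ serves for all tuples. A set $X$ is \emph{low for $\ock$} if $\omega_1^X=\ock$. We can now state the main theorem.

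\begin{thm}\label{thm:main}
The following properties of a computable structure $\sA$ are equivalent:
\begin{enumerate}
\item $\sA$ has Scott rank $\ock+1$.
\item There is an $X$ that is low for $\ock$ such that $\sA$ is uniformly universal relative to every $Y\ge_T X$ that is low for $\ock$.
\end{enumerate}
\end{thm}

\subsection{Plan of the Paper}

In Section \ref{SecThin}, we build a computable tree of Scott rank $\ock$ that is universal and uniformly universal. This answers both questions from \cite{FRT}.

Section \ref{SecPlusOne} proves the forward direction of Theorem \ref{thm:main}, together with an oracle-free version for structures whose Scott analysis is sufficiently effective. Section \ref{SecGeneric} proves the converse. In particular, the tree from Section \ref{SecThin} loses its universality relative to suitable oracles.

Section \ref{SecComplete} gives negative solutions to Conjecture 3.15 and Question 3.16 of \cite{CFT2025}. In Section \ref{SecSharp}, we show that neither the oracle nor the uniformity can be removed from Theorem \ref{thm:main}, and we ask two questions.

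\section{A thin tree that can ask anything}\label{SecThin}

We view a tree as a structure with the parent relation. A node is \emph{extendible} if it lies on a path. We write $\rk(\sigma)$ for the usual ordinal rank of a nonextendible node, and we give extendible nodes rank $\infty$. By convention, $\infty$ is greater than every ordinal and $\infty<\infty$. Fix a standard listing $(T_e:e\in\omega)$ of nonempty, uniformly computable trees whose sets of paths are the $\Pi^0_1$ classes in Baire space.

Following Makkai \cite{Makkai}, Calvert, Knight, and Millar \cite{CKM} obtained Scott rank $\ock$ from trees that are rank-homogeneous and have few ranks at each level. We show that neither requirement limits what the paths can compute.

\begin{dfn}
Let $(R_n:n\ge 1)$ be sets of ranks. A tree is \emph{homogeneous for $(R_n)$} if its root has rank $\infty$ and, for each node of length $n$ and rank $r$, the ranks of its children are exactly the members of $R_{n+1}$ below $r$, each occurring infinitely often.
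\end{dfn}

Any two trees that are homogeneous for the same sequence are isomorphic. In fact, any rank-preserving isomorphism between finite subtrees extends to a full isomorphism, one level at a time.

The first lemma splits each choice of a child into the choice of a bound and a finite choice, much as in the study of descending sequences in \cite{CFT2023}. The new point is to impose a delay between the two.

\begin{lem}\label{lem:thin}
From a computable tree $T$ we can uniformly obtain a computable tree $T^\flat$ such that paths through either tree uniformly compute paths through the other and, for each $n$, the set of extendible nodes of $T^\flat$ of length $n$ is computable.
\end{lem}

\begin{proof}
A \emph{block} is a string $N\,0^N\,i$ with $i\le N$. Call a concatenation $\rho$ of zero or more blocks \emph{legal} if the last entries of its blocks form a string $\sigma_\rho\in T$. Let $T^\flat$ consist of the legal strings and the strings $\rho\,N\,0^m$ with $\rho$ legal and $m\le N$. The translation of paths in each direction is immediate.

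A legal string of length at most $n$ has all its entries below $n$, so there are only finitely many such strings. For fixed $\rho$ and $m$, the node $\rho\,N\,0^m$ is extendible exactly when $\sigma_\rho i$ is extendible in $T$ for some $i\le N$. The set of such $N\ge m$ is empty or cofinite. Thus the extendible nodes of length $n$ form a finite union of computable sets.
\end{proof}

\begin{thm}\label{thm:tree}
There are a computable tree $\sA$ of Scott rank $\ock$ and a uniformly computable sequence of trees $(\sB_e:e\in\omega)$ such that:
\begin{enumerate}
\item $\sA$ has a computable path.
\item Paths through $\sB_e$ and paths through $T_e$ compute each other, uniformly in $e$.
\item $\sB_e\cong\sA$ if and only if $T_e$ is ill founded.
\end{enumerate}
Consequently, $\sA$ is universal and uniformly universal.
\end{thm}

\begin{proof}
Let
\[
U=\{0^n:n\in\omega\}\cup\{0^e\,1\,\tau: e\in\omega,\ \tau\in T_e^\flat\},
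\]
and let $R_n$ be the set of ranks of the nodes of $U$ of length $n$. Note that $\infty\in R_n$. Each level of $U$ involves only finitely many $e$, so its nonextendible nodes form a computable set. By $\Sigma^1_1$-bounding, there is an $\alpha_n<\ock$ above every ordinal in $R_n$.

The nodes of $\sA$ are the sequences $x=\langle(F_1,m_1),\dots,(F_n,m_n)\rangle$ in which $m_k\in\omega$, each $F_k$ is a finite set of nodes of $U$ of length $k$, and for $k<n$ each member of $F_k$ has a child in $F_{k+1}$. The tree $\sB_e$ consists of those nodes which also satisfy $(0^e1)\res k\in F_k$ for all $k\le\min(n,e+1)$. We code both as subtrees of $\omega^{<\omega}$.

Taking each $F_k$ empty and each $m_k=0$ gives a computable path through $\sA$. Given a path through $\sB_e$, we start at $0^e1\in F_{e+1}$ and repeatedly choose the least child in the next set. This gives a path through $T_e^\flat$ and hence one through $T_e$. Conversely, a path through $T_e$ gives a path through $\sB_e$ in which the $F_k$ are singletons. This proves (1) and (2), and shows that $\sB_e\not\cong\sA$ if $T_e$ is well founded.

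For $x$ as above, let $\mu(x)$ be the least rank of a member of $F_n$, with $\mu(x)=\infty$ if $F_n$ is empty or $x$ is the root. Each child $y$ of $x$ has $\mu(y)\in R_{n+1}$ and $\mu(y)<\mu(x)$. Conversely, let $r\in R_{n+1}$ with $r<\mu(x)$. Choose a child of rank at least $r$ for each member of $F_n$, and add a node of length $n+1$ and rank $r$. Varying $m_{n+1}$, we obtain infinitely many children $y$ of $x$ with $\mu(y)=r$.

If $\mu(x)=\infty$, it follows that $x$ is extendible. If $\mu(x)$ is an ordinal, attained at $\sigma\in F_n$, then the values $\mu(y)$ include the ranks of all children of $\sigma$. So $\rk(x)=\mu(x)$ by induction, and $\sA$ is homogeneous for $(R_n)$. When $T_e$ is ill founded, the same argument applies to $\sB_e$, since the extra nodes that we must put into the sets $F_k$ have rank $\infty$. This proves (3).

The orbit of a tuple in $\sA$ is determined by the finite subtree it generates and the ranks of the nodes of that subtree. Having a given computable ordinal rank is expressed by a computable infinitary formula. For a node of length $n$, having rank $\infty$ is the same as having rank at least $\alpha_n$. So each orbit is defined by a computable infinitary formula, and $\sA$ has Scott rank at most $\ock$.

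An isomorphism from $\sA$ to $\sB_e$ carries the computable path to a path through $\sB_e$, and so it uniformly computes a path through $T_e$. Hence $\sA$ is universal and uniformly universal. Finally, some ill-founded $T_e$ has no hyperarithmetical path. So $\sA$ is not hyperarithmetically categorical, and its Scott rank is not computable.
\end{proof}

\begin{cor}\label{cor:FRT}
The following properties of a degree $\mathbf d$ are equivalent:
\begin{enumerate}
\item $\mathbf d$ is high for isomorphism.
\item $\mathbf d$ is high for isomorphism for the structures of Scott rank $\ock$.
\item $\mathbf d$ computes a path through every ill-founded computable tree of Scott rank at most $\ock$.
\end{enumerate}
The same holds for the uniform versions. Furthermore, a degree that is loquaciously (reticently) high for isomorphism for the trees of Scott rank at most $\ock$ is loquaciously (reticently) high for isomorphism.
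\end{cor}

\begin{proof}
Clearly (1) implies (2) and (3). The universality of $\sA$ shows that (2) implies (1). Each ill-founded $\sB_e$ is a copy of $\sA$ and so has Scott rank $\ock$; thus (3) implies (1). These arguments are uniform.

Well-founded computable trees have computable Scott rank. So the pairs $(\sA,\sB_e)$ show that the trees of Scott rank at most $\ock$ have a $\Sigma^1_1$-complete isomorphism problem. The last statement now follows from the uniform version and Lemma \ref{lem:modes}.
\end{proof}

Thus Question 1 of \cite{FRT} has a negative answer, and Question 2 has a positive one.

\section{Structures that always have another disguise}\label{SecPlusOne}

A structure of Scott rank $\ock+1$ has a tuple $\bar a$ that can be imitated, at any computable level, by tuples outside its orbit. We will show that this one tuple is enough for uniform universality. We begin with the effective information that the proof requires.

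\begin{dfn}\label{dfn:scale}
Let $\sA$ be an infinite computable structure and $\bar a$ a nonempty tuple of distinct elements. A \emph{scale} for $(\sA,\bar a)$ consists of:
\begin{itemize}
\item a computable linear order $H$, with least element $0$ and greatest element $\eta$, whose well-founded part $W$ has order type $\ock$;
\item a computable successor function $\gamma\mapsto\gamma^+$ on $H\setminus\{\eta\}$, and a computable parity function $c:H\to\{0,1\}$ with $c(\gamma^+)\ne c(\gamma)$; and
\item uniformly computable equivalence relations $\sim_\gamma$, for $\gamma\in H$, on the tuples of $\sA$.
\end{itemize}
We require the following.
\begin{enumerate}
\item[(S1)] If $\bar x\sim_\gamma\bar y$, then the tuples have the same length and atomic type, and $\bar x\sim_\beta\bar y$ for all $\beta<\gamma$. Corresponding selections of entries from $\bar x$ and $\bar y$ are also $\sim_\gamma$-equivalent.
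\item[(S2)] If $\bar x\sim_\gamma\bar y$ and $\beta<\gamma$, then for every $\bar u$ there is a $\bar v$ with $\bar x\bar u\sim_\beta\bar y\bar v$.
\item[(S3)] If $\gamma\in W$, then automorphic tuples are $\sim_\gamma$-equivalent.
\item[(S4)] For each $\gamma<\eta$ and each $\bar x$, there is an $\bar x'\sim_\gamma\bar x$ such that no tuple of entries of $\bar x'$ is $\sim_{\gamma^+}$-equivalent to $\bar a$.
\item[(S5)] If $\bar x\sim_0\bar a$, then there is a greatest $\gamma\in H$ with $\bar x\sim_\gamma\bar a$.
\end{enumerate}
We call the elements of $W$ \emph{standard} and identify them with the computable ordinals.
\end{dfn}

\begin{prop}\label{prop:scale}
Let $\sA$ be a computable structure of Scott rank $\ock+1$. There are a tuple $\bar a$ and a set $X$, low for $\ock$, such that $(\sA,\bar a)$ has an $X$-computable scale.
\end{prop}

\begin{proof}
Choose a tuple $\bar a$ of distinct elements whose orbit is not its $\equiv_\alpha$-class for any $\alpha<\ock$. Say that $\alpha$ is a \emph{splitting level} if some $\bar a'$ has $\bar a'\equiv_\alpha\bar a$ and $\bar a'\not\equiv_{\alpha+1}\bar a$. By Lemma \ref{lem:nadel} and the continuity of the relations $\equiv_\alpha$ at limits, the splitting levels are cofinal in $\ock$. They form a $\Delta_1$ subset of $L_{\ock}$, so by admissibility they have order type $\ock$. The set $C$ of their limit points below $\ock$ is therefore closed in $\ock$ and has order type $\ock$.

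For any $\eta\in C$, the relations $\equiv_\gamma$ for $\gamma\in C\cap[0,\eta]$ satisfy (S1)--(S5), with least element and successors taken in $C$. The first three conditions are clear, and (S5) follows from continuity and the closure of $C$.

For (S4), let $\gamma<\gamma^+$ be consecutive in $C$. We treat in turn the finitely many selections of $|\bar a|$ entries from $\bar x$. We keep an ordinal $\alpha\in[\gamma,\gamma^+)$, initially $\gamma$, such that no selection treated so far is $\equiv_\alpha\bar a$. Let $\bar y$ be the next selection, and choose a splitting level $\beta\in(\alpha,\gamma^+)$ with witness $\bar a'$. If $\bar y\not\equiv_\beta\bar a$, we leave the tuple alone. Otherwise $\bar y\equiv_\beta\bar a'$, so we can replace the whole tuple with an $\equiv_\alpha$-equivalent one in which $\bar y$ has become $\bar a'$. In both cases we replace $\alpha$ with $\beta+1$. The final tuple is as required.

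Now fix a Harrison order $L$. The families of relations $(E_\alpha:\alpha\in L)$ for which $E_\alpha$ is $\equiv_\alpha$ for all $\alpha$ in the well-founded part form a nonempty $\Sigma^1_1$ class. By the Gandy Basis Theorem, some such family $E$ is low for $\ock$. Applying the definition of $C$ to $E$ gives a set $\widetilde C\subseteq L$, arithmetical in $E$, which agrees with $C$ on the well-founded part.

Consider the following property of $\eta\in\widetilde C$:
\begin{itemize}
\item $\widetilde C\cap[0,\eta]$ has a least element, and each element other than $\eta$ has a successor;
\item each element is reached by finitely many successor steps from one with no immediate predecessor; and
\item the $E_\gamma$ for $\gamma\in\widetilde C\cap[0,\eta]$ are equivalence relations satisfying (S1), (S2), (S4), and (S5).
\end{itemize}
This property is arithmetical in $E$ and holds for every $\eta\in C$. Since $\omega_1^E=\ock$, the well-founded part of $L$ is not arithmetical in $E$. So the property holds for some $\eta$ in the ill-founded part of $L$.

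Let $H=\widetilde C\cap[0,\eta]$, and let $\sim_\gamma$ be $E_\gamma$. A sufficiently high finite jump $X$ of $E$ computes $H$ and its successor and parity functions, and $X$ is low for $\ock$. As there is no $X$-computable well order of type $\ock$, the well-founded part of $H$ is exactly $C$. So (S3) holds as well.
\end{proof}

\begin{thm}\label{thm:scale}
If $(\sA,\bar a)$ has a scale, then $\sA$ is uniformly universal.
\end{thm}

The proof occupies the rest of this section, so fix a scale. We want a copy of $\sA$ that reacts to a $\Pi^1_1$ event by changing the types of some of its tuples. A change at a nonstandard level would be useless, because actual isomorphisms cannot detect it. We must therefore make the change at the level where the event occurs, and we do not know this level in advance.

We organize the guessing by a system of true stages. The method descends from work of Ash and Knight \cite{AK} and Montalb\'an \cite{Montalban}, and Greenberg and Turetsky \cite{GT} have used it along pseudo-ordinals. Our system also borrows the idea of backtracking from Coquand's games \cite{Coquand}. It is self-contained, and each of its stages acts at a single level.

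\subsection{Claims and true stages}

\begin{dfn}
A \emph{system of claims} consists of a computable function $\lev:\omega\to H\setminus\{\eta\}$, a computable relation ``$p$ \emph{attacks} $q$'' on $\omega$, and a computable set of \emph{alarms}. We refer to natural numbers as \emph{claims}. We require that $\lev(p)<\lev(q)$ whenever $p$ attacks $q$, and that infinitely many claims are attacked by nothing.

By recursion on $W$, a claim is \emph{correct} if its level is standard and no correct claim attacks it.
\end{dfn}

Fix a system with only finitely many correct alarms. At each stage $t\ge1$ we will \emph{assert} a claim $p_t$, of level $\gamma_t$, and choose a \emph{return stage} $r_t\in\{-1,0,\dots,t-1\}$. For $\lambda\in H$, let
\[
t^\lambda=\begin{cases}t-1&\text{if }\lambda\le\gamma_t,\\ r_t&\text{if }\lambda>\gamma_t.\end{cases}
\]
For $0\le s\le t$, write $s\preceq_\lambda t$ if $s$ occurs in the sequence $t,t^\lambda,(t^\lambda)^\lambda,\dots$, which stops on reaching $0$ or $-1$. This relation is transitive, and the predecessors of any stage are linearly ordered by it.

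A claim $p$ \emph{stands} at $t$ if $p=p_u$ for some $u\ge1$ with $u\preceq_{\lev(p)}t$. It is \emph{open} at $t$ if it neither stands at $t$ nor is attacked by a claim that stands at $t$.

We let $p_t$ be the least claim that is open at $t-1$, and we choose $r_t$ as follows.
\begin{itemize}
\item If $p_t$ is an alarm, then $r_t=-1$.
\item Otherwise, if $p_t$ attacks $p_u$ for some $u\ge 1$ with $u\preceq_{\gamma_t^+}t-1$, then $r_t=u-1$ for the least such $u$.
\item Otherwise, $r_t=t-1$.
\end{itemize}
All of this is computable.

\begin{lem}\label{lem:nested}
If $p_t$ is not an alarm, then $r_t\preceq_{\gamma_t^+}t-1$. If $s\preceq_\delta t$ and $\beta<\delta$, then $s\preceq_\beta t$.
\end{lem}

\begin{proof}
If $p_t$ attacks $p_u$, then $\gamma_t^+\le\gamma_u$, so $u-1\preceq_{\gamma_t^+}u$. This gives the first statement.

We prove the second by induction on $t$, and we may assume $s<t$. If $t^\beta=t^\delta$, we apply the inductive hypothesis at that stage. Otherwise $\beta\le\gamma_t<\delta$ and $s\preceq_\delta r_t$, so $p_t$ is not an alarm. By the first statement and the inductive hypothesis, $s\preceq_\beta r_t\preceq_\beta t-1=t^\beta$.
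\end{proof}

In particular, a claim of level at most $\lambda$ that stands at $s$ also stands at every $t\succeq_\lambda s$.

\begin{dfn}
For standard $\lambda$, a stage $t\ge0$ is \emph{$\lambda$-true} if:
\begin{enumerate}
\item[(T1)] no correct claim of level $\beta<\lambda$ attacks a claim $p_u$ with $u\preceq_{\beta^+}t$; and
\item[(T2)] every correct alarm of level less than $\lambda$ stands at $t$.
\end{enumerate}
\end{dfn}

A $\lambda$-true stage is $\beta$-true for all $\beta<\lambda$. By (T1) and Lemma \ref{lem:nested}, any claim of level at most $\lambda$ that stands at a $\lambda$-true stage is correct.

\begin{lem}\label{lem:true}
For each standard $\lambda$:
\begin{enumerate}
\item There are infinitely many $\lambda$-true stages. If $t$ is one of them, then the stages $s\preceq_\lambda t$ are exactly the $\lambda$-true stages $s\le t$.
\item Every correct claim of level $\lambda$ stands at some $\lambda$-true stage.
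\end{enumerate}
Moreover, some stage $w$ is $\lambda$-true for all standard $\lambda$. If there is no correct alarm, we may take $w=0$. Otherwise, we may take $p_w$ to be a correct alarm.
\end{lem}

\begin{proof}
We proceed by induction on $\lambda$. For (1), we show that the first $\lambda$-true stage $w$ has $w=0$ or $w^\lambda=-1$, and that after each $\lambda$-true stage $s$ there is a next one, $t$, with $t^\lambda=s$.

\smallskip
\emph{The first true stage.} If no correct alarm has level less than $\lambda$, then $0$ is $\lambda$-true. Otherwise, let $\gamma<\lambda$ be the greatest level of such an alarm.

Suppose that an alarm of level $\gamma$ is asserted at a $\gamma$-true stage $v$. Then it is correct. By induction, $v^\gamma=v-1$ is $\gamma$-true. Since the alarm is open at $v-1$, it stands at no $\gamma$-true stage before $v$. So each alarm of level $\gamma$ is asserted at no more than one $\gamma$-true stage. By (1) and (2) for $\gamma$, each correct one is asserted at some $\gamma$-true stage.

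Let $w$ be the last of these finitely many stages. Then (T2) for $\lambda$ holds at $w$ and at no earlier $\gamma$-true stage. Condition (T1) holds at $w$ for $\beta<\gamma$ because $w$ is $\gamma$-true. It holds for $\beta\ge\gamma$ because $r_w=-1$ and $p_w$ is correct. So $w$ is the first $\lambda$-true stage, and $w^\lambda=-1$. The choice of $w$ depends only on $\gamma$, so this will also prove the last part of the lemma.

\smallskip
\emph{The next true stage.} Let $s$ be $\lambda$-true, and let $u=s+1$.

\emph{Case 1: No correct claim of level less than $\lambda$ attacks $p_u$.} We first show that $u^\beta=s$ for all $\beta\le\lambda$. This is immediate if $\gamma_u\ge\lambda$. If $\gamma_u<\lambda$, then $p_u$ is correct. It is open at $s$, so by (T2) it is not an alarm, and then (T1) gives $r_u=s$. It follows in either event that $u$ is $\lambda$-true and $u^\lambda=s$.

\emph{Case 2: Some correct claim $q$ of level $\gamma<\lambda$ attacks $p_u$.} Take $\gamma$ least. Then $\gamma<\gamma_u$, so $u^{\gamma^+}=s$, and $u$ is $\gamma$-true by the argument of Case 1. List the $\gamma$-true stages from $u$ onward as $u=t_0<t_1<\cdots$. By induction, $t_{i+1}^\gamma=t_i$.

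Since $p_u$ is open at $s$, the claim $q$ does not stand at $s$. By (1) and (2) for $\gamma$, it is asserted at some $t_j$ with $j\ge1$. Let $j\ge 1$ be least such that the claim asserted at $t_j$ has level $\gamma$ and attacks $p_u$.

We show that $u\preceq_{\gamma^+}t_i$ for all $i<j$, and that $r_{t_j}=s$. Suppose that $i<j$ and $u\preceq_{\gamma^+}t_i$, and write $t=t_{i+1}$. If $\gamma_t\ne\gamma$, then $t^{\gamma^+}=t^\gamma=t_i$, so $u\preceq_{\gamma^+}t$.

If $\gamma_t=\gamma$, then $t_i=t-1$ and $p_t$ is correct. It is not an alarm, since the correct alarms of level $\gamma$ stand at $s$ and hence at $t_i$. Any $v<u$ with $v\preceq_{\gamma^+}t_i$ has $v\preceq_{\gamma^+}s$, so $p_t$ does not attack $p_v$, by (T1) at $s$. Thus, if $p_t$ attacks $p_u$, then $r_t=s$. If it does not, then $u\le r_t\preceq_{\gamma^+}t_i$, so $u\preceq_{\gamma^+}r_t=t^{\gamma^+}$. This completes the induction on $i$.

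Now let $t=t_j$. Then $t^\lambda=s$, so (T2) for $\lambda$ holds at $t$. Condition (T1) holds for $\beta<\gamma$ because $t$ is $\gamma$-true. It holds for $\gamma\le\beta<\lambda$ because $t^{\beta^+}=s$ and $p_t$ is correct. So $t$ is $\lambda$-true. A $\lambda$-true stage strictly between $s$ and $t$ would be some $t_i$ with $i<j$, but (T1) fails at those stages because of $q$ and $u$. This proves (1).

Note that in Case 2, the attacker $p_t$ stands at all later $\lambda$-true stages. So Case 2 occurs at most once for each value of $p_u$.

\smallskip
\emph{Fairness.} Suppose that a correct claim $q$ of level $\lambda$ stands at no $\lambda$-true stage. Any claim of lower level that stands at a $\lambda$-true stage is correct and so does not attack $q$. Hence $q$ is open at every $\lambda$-true stage $s$, and $p_{s+1}\le q$. So Case 2 occurs only finitely often. Therefore all sufficiently late stages are $\lambda$-true, and only finitely many claims are ever asserted.

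Among the claims asserted infinitely often, choose $p$ of least level $\gamma$. For all large $t$ we have $\gamma_t\ge\gamma$ and so $t^\gamma=t-1$. Once $p$ is asserted at such a stage, it stands forever and is never open again. This contradiction proves (2).
\end{proof}

\subsection{Building a copy}

Let $\bar b=(0,1,\dots,|\bar a|-1)$.

\begin{lem}\label{lem:copy}
From an index for a system of claims with finitely many correct alarms, we can compute an index for a computable structure $\sB\cong\sA$ with universe $\omega$ such that every isomorphism $f:\sB\to\sA$ has the following properties.
\begin{enumerate}
\item Every correct alarm $p$ satisfies $p\le\max f^{-1}(\bar a)$.
\item If there is no correct alarm, then $f(\bar b)\sim_0\bar a$. If there is exactly one, then its level is the greatest $\delta$ with $f(\bar b)\sim_\delta\bar a$.
\end{enumerate}
\end{lem}

\begin{proof}
We define tuples $\pi_t$ of distinct elements of $\sA$, of increasing length, and regard each as a map from an initial segment of $\omega$ into $\sA$. When comparing tuples of different lengths, we truncate the longer one. We maintain that
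\begin{equation}\label{eq:inv}
s\preceq_\lambda t\ \Longrightarrow\ \pi_s\sim_\lambda\pi_t .
\end{equation}

Let $\pi_0=\bar a$. At stage $t\ge1$, we first find a tuple $\sigma_t$, at least as long as $\pi_{t-1}$, with $\sigma_t\sim_{\gamma_t}\pi_{t-1}$.
\begin{itemize}
\item If $p_t$ is not an alarm, then $\pi_{r_t}\sim_{\gamma_t^+}\pi_{t-1}$ by Lemma \ref{lem:nested} and \eqref{eq:inv}. Using (S2), we choose $\sigma_t$ to extend $\pi_{r_t}$.
\item If $p_t$ is an alarm, we extend $\pi_{t-1}$ by distinct elements to length at least $p_t$ and apply (S4). This gives a $\sigma_t$ such that no tuple of its entries is $\sim_{\gamma_t^+}$-equivalent to $\bar a$.
\end{itemize}
We then extend $\sigma_t$ to $\pi_t$, adding at least one element, to meet the following finitely many requests. Let $s<t$, let $\beta<\eta$ be among the first $t$ elements of $H$ to be enumerated, and let $\bar v$ be among the first $t$ tuples of $\sA$. If $\pi_s\sim_{\beta^+}\sigma_t$, then the range of $\pi_t$ must contain a tuple $\bar v'$ with
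\[
\pi_s\,\bar v\ \sim_\beta\ (\sigma_t\res|\pi_s|)\,\bar v'.
\]
Such a $\bar v'$ exists by (S2). All these tuples can be found by search.

We have $\pi_{t^\lambda}\sim_\lambda\pi_t$ whenever $t^\lambda\ge0$, so \eqref{eq:inv} is preserved. Since $s\preceq_0t$ for all $s\le t$, the pullbacks of $\sA$ along the $\pi_t$ fit together to form a computable structure $\sB$.

We show by induction on standard $\lambda$ that if $s$ is $\lambda$-true, $\bar x$ is in the domain of $\pi_s$, and $\bar y\sim_\lambda\pi_s(\bar x)$, then
\begin{equation}\label{eq:bf}
(\sB,\bar x)\equiv_\lambda(\sA,\bar y).
\end{equation}
For $\lambda=0$, this follows from (S1). Let $\beta<\lambda$. Every $\lambda$-true stage $t>s$ is $\beta$-true and has $\pi_s\sim_\lambda\pi_t$.

Given $\bar u$ in $\sB$, take such a $t$ with $\bar u$ in the domain of $\pi_t$. By (S2), there is a $\bar v$ with $\bar y\bar v\sim_\beta\pi_t(\bar x\bar u)$. Given instead $\bar v$ in $\sA$, use (S2) to find $\bar v^*$ with $\pi_s(\bar x)\bar v^*\sim_\beta\bar y\bar v$. At a large enough $\lambda$-true stage $t$, we meet the request for $s$, $\beta$, and $\bar v^*$. This gives a $\bar u$ with $\pi_t(\bar x\bar u)\sim_\beta\bar y\bar v$. In both directions the inductive hypothesis yields $(\sB,\bar x\bar u)\equiv_\beta(\sA,\bar y\bar v)$, which proves \eqref{eq:bf}.

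Let $w$ be as in Lemma \ref{lem:true}, and let $\bar x$ list the domain of $\pi_w$. By \eqref{eq:bf} and Lemma \ref{lem:nadel}, we have $(\sB,\bar x)\cong(\sA,\pi_w)$. So $\sB\cong\sA$. For any isomorphism $f:\sB\to\sA$, the tuple $f(\bar x)$ is automorphic to $\pi_w$, and so by (S3),
\begin{equation}\label{eq:final}
f(\bar x)\sim_\lambda\pi_w\quad\text{for all standard }\lambda .
\end{equation}

If there is no correct alarm, then $w=0$, and $f(\bar b)\sim_0\bar a$. Otherwise $p_w$ is a correct alarm. Every correct alarm $p$ stands at $w$, so it was asserted by then, and $|\sigma_w|\ge p$. By \eqref{eq:final} and the choice of $\sigma_w$, no tuple of numbers below $|\sigma_w|$ has an $f$-image that is $\sim_{\gamma_w^+}$-equivalent to $\bar a$. This gives (1), and it also gives $f(\bar b)\not\sim_{\gamma_w^+}\bar a$.

If $p_w$ is the only correct alarm, then stage $0$ is $\gamma_w$-true, so $0\preceq_{\gamma_w}w$. Then $f(\bar b)\sim_{\gamma_w}\bar a$ by \eqref{eq:inv} and \eqref{eq:final}. This gives (2).
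\end{proof}

\subsection{Reading off a path}

\begin{proof}[Proof of Theorem \ref{thm:scale}]
Suppose that $D$ uniformly computes isomorphisms between computable copies of $\sA$. Let $T$ be a computable tree and $\sigma$ an extendible node. It suffices to find an extendible child of $\sigma$, using $D$, uniformly in $T$ and $\sigma$.

We use two kinds of system. Both contain the following claims, for all strings $\tau$ and all levels below $\eta$:
\begin{itemize}
\item $\Alive(\tau,\gamma)$ has level $\gamma$. It is attacked by $\Dead(\tau,\beta^+)$ for each $\beta^+<\gamma$.
\item $\Dead(\tau,\gamma^+)$ has level $\gamma^+$. It is attacked by $\Alive(\tau',\gamma)$ for each child $\tau'\in T$ of $\tau$.
\end{itemize}
If $\tau$ is extendible, then $\Alive(\tau,\gamma)$ is correct for all standard $\gamma$, by induction on $\gamma$. Suppose that $\tau$ is not extendible and has rank $\rho$, where strings outside $T$ have rank $0$. By induction on $\rho$, the claim $\Dead(\tau,\gamma^+)$ is correct for all standard $\gamma\ge2\cdot\rho$. So $\Alive(\tau,\gamma)$ is incorrect for all large standard $\gamma$.

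In both systems we leave infinitely many numbers unused. They are claims of level $0$ that are not alarms and attack nothing.

\smallskip
\emph{Finding a bound.} Let $k_0$ be least such that $\sigma k_0$ is extendible. Add alarms $(k,\gamma^+)$ of level $\gamma^+$, each coded by a number at least $k$. The alarm $(k,\gamma^+)$ is attacked by $\Alive(\sigma i,\gamma)$ for each $i\le k$ and by $(k,\beta^+)$ for each $\beta<\gamma$.

For standard $\gamma$, this alarm is correct exactly when $\gamma$ is the least level at which the claims $\Alive(\sigma i,\gamma)$ for $i\le k$ are all incorrect. So there is one correct alarm for each $k<k_0$, and there are no others. We apply Lemma \ref{lem:copy} and use $D$ to compute an isomorphism $f:\sB\to\sA$. Then $N=1+\max f^{-1}(\bar a)$ satisfies $k_0\le N$.

\smallskip
\emph{Choosing between two nodes.} Given strings $\tau_0$ and $\tau_1$, add instead one alarm at each level $\gamma^+<\eta$. It is attacked by $\Alive(\tau_{c(\gamma)},\gamma)$ and by all alarms of lower level. If both strings are extendible, there is no correct alarm. Otherwise there is exactly one, and if its level is $\gamma^+$, then $\tau_{c(\gamma)}$ is not extendible.

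Again we apply Lemma \ref{lem:copy} and use $D$ to compute an isomorphism $f$. By (S5), there is a greatest $\delta$ with $f(\bar b)\sim_\delta\bar a$. We find it by searching for a $\delta$ at which the equivalence holds, such that either $\delta=\eta$ or the equivalence fails at $\delta^+$. We choose $\tau_{c(\delta)}$.

If exactly one of the two strings is extendible, then $\delta$ is the level $\gamma^+$ of the correct alarm. Since $c(\delta)\ne c(\gamma)$, we have chosen the extendible string. So the procedure always halts, and it returns an extendible string if it is given one.

\smallskip
Running this procedure $N$ times, we select an extendible node from among $\sigma0,\dots,\sigma N$. Thus $D$ is uniformly high for paths.
\end{proof}

With Lemma \ref{lem:modes}, we obtain a positive answer to Question 3.16 of \cite{CFT2025} for the following classes.

\begin{cor}\label{cor:loq}
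Suppose that $K$ has a $\Sigma^1_1$-complete isomorphism problem and contains a computable structure with a scale. Then every degree loquaciously high for isomorphism for $K$ is loquaciously high for isomorphism.
\end{cor}

\section{Structures that run out of disguises}\label{SecGeneric}

When each orbit is isolated at a computable level, an oracle can find isomorphisms by asking only questions of computable level. Such questions do not help it find a path through a generic tree. The argument is Steel's retagging method \cite{Steel}, phrased in terms of Baire category.

\begin{thm}\label{thm:generic}
Let $\sA$ be a computable structure of Scott rank at most $\ock$, and let $X$ be low for $\ock$. There are sets $D\ge_TY\ge_TX$, with $Y$ low for $\ock$, such that $D$ uniformly computes isomorphisms between $Y$-computable copies of $\sA$, but some ill-founded $Y$-computable tree has no $D$-computable path.
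\end{thm}

\begin{proof}
Let $\sH$ be the tree of sequences $\langle(a_1,m_1),\dots,(a_n,m_n)\rangle$ in which $m_i\in\omega$ and $a_1>\dots>a_n$ in a fixed Harrison order. It is homogeneous, with $R_n=\ock\cup\{\infty\}$ for all $n$.

We recall a retagging fact; compare \cite[Lemma 3.3]{CKM}. Suppose that $p$ and $q$ list isomorphic finite subtrees of $\sH$, and that corresponding nodes have ranks that are equal or are both at least $\omega\cdot\alpha$. Then $p\equiv_\alpha q$. This follows by induction on $\alpha$. To answer a finite extension at level $\beta<\alpha$, we copy the ranks of the new nodes, with one exception. If a new node has rank at least $\omega\cdot\beta$ and the ranks disagree at its nearest old ancestor, then we use the rank $\omega\cdot\beta+h$, where $h$ is its height in the finite tree.

Consider the Polish space of bijections $g:\omega\to\sH$. Let $[p]$ be the set of those which extend the tuple $p$. Let $\sH_g$ be the pullback of $\sH$ along $g$, and let $Y_g=X\oplus\sH_g$. We use two standard facts.
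\begin{enumerate}
\item[(a)] For comeager many $g$, we have $\omega_1^{X\oplus g}=\omega_1^X$, so that $Y_g$ is low for $\ock$ \cite[Section IV.3]{Sacks}.
\item[(b)] For each Borel set $\mathfrak B$ of structures with Borel rank below $\ock$, there is an $\alpha<\ock$ with the following property. If $p\equiv_\alpha q$ and $\sH_g\in\mathfrak B$ for comeager many $g\in[p]$, then $\sH_g\in\mathfrak B$ for comeager many $g\in[q]$. This holds because the Vaught transform of a $\boldsymbol\Pi^0_\alpha$ set is defined by a $\Pi_\alpha$ infinitary formula \cite{Vaught}.
\end{enumerate}

For each tuple $\bar x$ of $\sA$, fix $\alpha(\bar x)<\ock$ such that the orbit of $\bar x$ is its $\equiv_{\alpha(\bar x)}$-class. Let $D_g$ be the join of $Y_g$ with the set of triples $\langle e,\bar x,\bar y\rangle$ such that $\Phi_e^{Y_g}$ is the diagram of a structure $\sM$ and $(\sA,\bar x)\equiv_{\alpha(\bar x)}(\sM,\bar y)$. When $\sM\cong\sA$, the last condition says exactly that $(\sA,\bar x)\cong(\sM,\bar y)$. So $D_g$ uniformly computes an isomorphism from $\sA$ to $\sM$ by the back-and-forth method. On the other hand, for each finite string $\zeta$, the statement that $D_g$ extends $\zeta$ is a Borel condition on $\sH_g$ of rank below $\ock$.

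By (a), it remains to show that, for comeager many $g$, the set $D_g$ computes no path through $\sH_g$. Suppose otherwise. Then there are a functional $\Phi$ and a tuple $p$, listing a subtree of $\sH$, such that for comeager many $g\in[p]$, the function $\Phi^{D_g}$ lists a path through $\sH_g$ starting from the root.

Take $k$ greater than the length of every node in $p$. There are $\zeta$, $n$, and an extension $q$ of $p$ listing a subtree such that $\Phi^\zeta(k)=n<|q|$ and $D_g$ extends $\zeta$ for comeager many $g\in[q]$. The node $q(n)$ must have length $k$. Let $\alpha$ be given by (b) for the condition that $D_g$ extends $\zeta$.

Choose $\theta<\ock$ above $\omega\cdot\alpha$ and above every ordinal rank that occurs in $q$. By homogeneity, there is a tuple $q'$ listing an isomorphic subtree, with the same nodes of length less than $k$, whose ranks are as follows. Each node of $q$ with length at least $k$ and rank $\infty$ is replaced with one of rank $\theta+h$, where $h$ is its height in $q$. All other ranks are unchanged.

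Then $q'$ extends $p$, and $q'\equiv_\alpha q$. So for comeager many $g\in[q']$, the function $\Phi^{D_g}$ lists a path and $\Phi^{D_g}(k)=n$. But $g(n)=q'(n)$ is not extendible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\sA$ has Scott rank $\ock+1$, and take $X$ from Proposition \ref{prop:scale}. If $Y\ge_TX$ is low for $\ock$, then the $X$-computable scale is a scale relative to $Y$, because its well-founded part has order type $\omega_1^Y$. The relativization of Theorem \ref{thm:scale} shows that $\sA$ is uniformly universal relative to $Y$.

Suppose instead that $\sA$ has Scott rank at most $\ock$. By Theorem \ref{thm:generic}, above any $X$ that is low for $\ock$ there is a $Y$, also low for $\ock$, relative to which $\sA$ is neither universal nor uniformly universal.
\end{proof}

\section{Hard isomorphism problems with easy isomorphisms}\label{SecComplete}

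Question 3.16 of \cite{CFT2025} asks whether, for every $K$ with a $\Sigma^1_1$-complete isomorphism problem, loquacious highness for isomorphism for $K$ implies loquacious highness for isomorphism. Conjecture 3.15 of that paper says that if every degree loquaciously high for isomorphism for $K$ is uniformly high for isomorphism, then $K$ has a $\Sigma^1_1$-complete isomorphism problem.

We give counterexamples to both. They use Turetsky's method of coding paths into automorphisms \cite{Turetsky}. We need a uniform version for a sequence of trees, so we include a proof.

\begin{prop}\label{prop:coding}
Let $(S_i:i\in\omega)$ be a uniformly computable sequence of nonempty trees. There are a $\mathbf 0''$-computably categorical computable structure $\sC$ and a computable family of elements $c_F$, for finite $F\subseteq\omega$, such that:
\begin{enumerate}
\item From an automorphism taking $c_F$ to $c_G$, we can uniformly compute a path through $S_i$ for each $i\in F\triangle G$.
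\item From $\emptyset''$, $F$, $G$, and paths through $S_i$ for all $i\in F\triangle G$, we can uniformly compute an automorphism taking $c_F$ to $c_G$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the tree of strategies $(\omega\cup\{\infty\})^{<\omega}$. For a node $\alpha$ of length $n$, let $V_\alpha$ consist of the finite sets of triples $(o,i,\sigma)$, where $o\in\omega\cup\{\infty\}$ and $\sigma\in S_i$ has length $n$. This is a group under symmetric difference, and we write $0_\alpha$ for its identity.

For $u\in V_\alpha$ and $v\in V_{\alpha o}$, let $L_{\alpha,o}(u,v)$ say the following: for all $i$ and all $\sigma\in S_i$ of length $n$, we have $(o,i,\sigma)\in u$ exactly when $v$ contains an odd number of triples $(o',i,\tau)$ with $\tau$ a child of $\sigma$. This relation is a subgroup of $V_\alpha\times V_{\alpha o}$.

The structure $\sC$ is the disjoint union of the $V_\alpha$, with a predicate for each $V_\alpha$, the graphs of all translations, the relations $L_{\alpha,o}$, and labels. Let $\ell_\alpha\le\omega$ be the number of times that $\alpha$ is visited in the construction below. Every element of $V_\alpha$ gets the labels $k<\ell_\alpha$, and $0_\alpha$ gets the labels $k<\ell_\alpha+2$. The labels are c.e. We make the structure computable in the usual way, by attaching one new element to witness each instance of a label.

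At stage $s$ we visit a sequence of nodes from the root to length $s$. A node $\alpha$ of length $e<s$ chooses its successor by watching the $e$th partial computable structure $\sM_e$. List the nodes extending $\alpha\infty$ as $\beta_0,\beta_1,\dots$. Suppose that $\alpha$ has had $m$ expansionary stages and has chosen $x_{\beta_0},\dots,x_{\beta_{m-1}}\in\sM_e$. The current stage is \emph{expansionary} if $\alpha$ sees an element $x_{\beta_m}$ for which the following facts have appeared in $\sM_e$:
\begin{itemize}
\item for each $j\le m$, the element $x_{\beta_j}$ is in the sort for $\beta_j$ and has label $\ell+1$, where $\ell$ is the number of visits to $\beta_j$ so far; and
\item $L_{\beta,o}(x_\beta,x_{\beta o})$ holds whenever $\beta$ and $\beta o$ are both among $\beta_0,\dots,\beta_m$.
\end{itemize}
If so, $\alpha$ chooses $x_{\beta_m}$, and we visit $\alpha\infty$. If not, we visit $\alpha m$.

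The nodes visited infinitely often form a $\emptyset''$-computable path, the true path. Write $o_\alpha$ for the true outcome of a node $\alpha$ on it. For $\alpha$ off the true path, only $0_\alpha$ has label $\ell_\alpha$ or $\ell_\alpha+1$. It follows that the automorphisms of $\sC$ are exactly the maps induced by translating each $V_\alpha$ by some $t_\alpha$, where $t_\alpha=0_\alpha$ off the true path and $L_{\alpha,o}(t_\alpha,t_{\alpha o})$ holds for all $\alpha$ and $o$.

Let $c_F=\{(o_{\langle\rangle},i,\langle\rangle):i\in F\}\in V_{\langle\rangle}$. For (1), we have $t_{\langle\rangle}=c_{F\triangle G}$. Whenever $(o,i,\sigma)\in t_\alpha$, we can find a triple $(o',i,\tau)\in t_{\alpha o}$ with $\tau$ a child of $\sigma$, and repeating this gives a path. For (2), given paths $f_i$, we put $t_\alpha=\{(o_\alpha,i,f_i\res|\alpha|):i\in F\triangle G\}$ for $\alpha$ on the true path.

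For categoricity, let $\varphi:\sC\to\sM_e$ be an isomorphism, and let $\alpha$ be the node of length $e$ on the true path. Suppose that $\alpha$ has exactly $m<\omega$ expansionary stages. Each $\beta_j$ is visited at most once after the labels are checked at the last of these. So for $j<m$, the element $x_{\beta_j}$ has label $\ell_{\beta_j}$ or $\ell_{\beta_j}+1$, and hence $x_{\beta_j}=\varphi(0_{\beta_j})$. But then $\varphi(0_{\beta_m})$ eventually provides another expansionary stage. Thus $o_\alpha=\infty$.

For $\beta\supseteq\alpha\infty$, put $t_\beta=\varphi^{-1}(x_\beta)$. These elements satisfy the relations $L_{\beta,o}$, and their labels show that $t_\beta=0_\beta$ off the true path. For $\delta\subseteq\alpha$, working back toward the root, let $t_\delta$ be the unique element that satisfies $L_{\delta,o_\delta}(t_\delta,t_{\delta o_\delta})$ and has only triples beginning with $o_\delta$. For all other $\beta$, let $t_\beta=0_\beta$.

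These elements give an automorphism $\theta$. The isomorphism $\varphi\circ\theta$ sends $0_\beta$ to $x_\beta$ for $\beta\supseteq\alpha\infty$. For $\beta$ incomparable with $\alpha\infty$, it sends $0_\beta$ to the unique element of its sort with label $\ell_\beta$. Only finitely many nodes remain, and the images of the $0_\beta$ effectively determine the map. So $\varphi\circ\theta$ is $\emptyset''$-computable.
\end{proof}

Given $(S_i)$, let $I$ be the set of $i$ for which $S_i$ is ill founded, and let $K$ be the class of copies of the structures $(\sC,c_F)$. Then $(\sC,c_F)\cong(\sC,c_G)$ exactly when $F\triangle G\subseteq I$. By $\mathbf 0''$-computable categoricity, an arithmetical procedure decides whether a given index describes a computable member of $K$. If it does, the procedure also finds an $F$ and a $\emptyset''$-index for an isomorphism from $(\sC,c_F)$ to that structure.

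\begin{thm}\label{thm:question}
There are a class $K$ with a $\Sigma^1_1$-complete isomorphism problem and a degree that is loquaciously high for isomorphism for $K$ but is not high for isomorphism.
\end{thm}

\begin{proof}
Let $S_i$ be the tree of finite descending sequences in the $i$th computable linear order. Then $I$ is $\Sigma^1_1$-complete, so the pairs $(\sC,c_\emptyset)$ and $(\sC,c_{\{i\}})$ show that $K$ has a $\Sigma^1_1$-complete isomorphism problem.

By \cite[Propositions 3.10 and 3.11]{CFT2025}, there is a degree $\mathbf d$ that uniformly computes descending sequences in ill-founded computable linear orders and enumerates all $\Pi^1_1$ sets, but is not high for paths. Since $\mathbf d$ computes every arithmetical set, it can run the procedure just described. By Proposition \ref{prop:coding}(2), it is uniformly high for isomorphism for $K$. By Lemma \ref{lem:modes}, it is loquaciously so.
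\end{proof}

\begin{thm}\label{thm:conjecture}
There is a uniformly universal class $K$, with an arithmetical index set, whose isomorphism problem is not $\Sigma^1_1$-complete.
\end{thm}

\begin{proof}
Let $h$ be a function of degree $\mathbf 0^{(\omega)}$ that is the only path through some computable tree \cite[Section II.4]{Sacks}. We index our trees by strings. For $\rho$ of length $e$, let $S_\rho$ be a tree whose paths are the functions $h\oplus g$ with $g\in[T_e]$ if $\rho\subset h$, and which has no paths otherwise. Such trees can be chosen uniformly computably. The set $I$ consists of initial segments of $h$, so it has no infinite arithmetical subset.

Let $\mathbf d$ be uniformly high for isomorphism for $K$. Since $I$ is nonempty, Proposition \ref{prop:coding}(1) shows that $\mathbf d$ computes $h$. Given an ill-founded $T_e$, it computes $\rho=h\res e$, then an isomorphism from $(\sC,c_\emptyset)$ to $(\sC,c_{\{\rho\}})$, and then a path through $T_e$. So $K$ is uniformly universal.

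Suppose that the isomorphism problem for $K$ is $\Sigma^1_1$-complete. Then there is an arithmetical map $e\mapsto F_e$ to finite sets such that $T_e$ is ill founded exactly when $F_e\subseteq I$. Given a finite $E\subseteq I$, the Recursion Theorem effectively provides an $e$ such that $T_e$ is ill founded exactly when $F_e\not\subseteq E$.

If $F_e\subseteq E$, then $T_e$ is both well founded and ill founded. So $F_e\not\subseteq E$. Hence $T_e$ is ill founded, and $F_e\subseteq I$. Replacing $E$ with $E\cup F_e$ and repeating, we obtain an infinite arithmetical subset of $I$, a contradiction.
\end{proof}

Since loquacious highness for $K$ implies uniform highness for $K$, this refutes the conjecture.

\section{What cannot be improved, and what might be}\label{SecSharp}

The oracle in Theorem \ref{thm:main} is needed in both directions. The tree of Theorem \ref{thm:tree} is uniformly universal but has Scott rank $\ock$. The structure $\sC$ in the proof of Theorem \ref{thm:question} has Scott rank $\ock+1$, because the orbit of $c_\emptyset$ is not hyperarithmetical. It is not uniformly universal, because an arithmetical oracle uniformly finds isomorphisms between its computable copies.

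Uniformity is also needed. Alvir, Greenberg, Harrison-Trainor, and Turetsky \cite{AGHT} constructed a computable structure $\sA$ of Scott rank $\ock+1$ with a tuple $\bar c$ such that $(\sA,\bar c)$ has Scott rank $\ock$. Apply Theorem \ref{thm:generic} to $(\sA,\bar c)$. The resulting set $D$ computes isomorphisms between the $Y$-computable copies of $\sA$, since the image of $\bar c$ is finite information. So $\sA$ fails to be universal relative to cofinally many oracles that are low for $\ock$. We do not know whether parameters are the only obstacle.

\begin{Q}
Suppose that $\sA$ is computable and that $(\sA,\bar c)$ has Scott rank $\ock+1$ for every $\bar c$. Is $\sA$ universal relative to every sufficiently strong oracle that is low for $\ock$?
\end{Q}

The isomorphism problem in Theorem \ref{thm:conjecture} becomes complete if the reduction may use $h$. A weaker form of the conjecture therefore remains possible.

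\begin{Q}
If $K$ is uniformly universal, must its isomorphism problem be $\Sigma^1_1$-complete under hyperarithmetical reductions?
\end{Q}

\end{document}
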